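\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[Stationarity of viscosity solutions to the MSS]{Stationarity of viscosity solutions to the minimal surface system}
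\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Lipschitz viscosity solution to the minimal surface system is stationary, in all dimensions and codimensions. This confirms a conjecture of Dimler. It follows that the singular set has Hausdorff dimension at most $n-4$, which is optimal, and that 3D solutions are analytic. The proof uses duality to place a weighted varifold on the graph for which the monotonicity formula holds.

We then examine the Lipschitz hypothesis. In 2D it is unnecessary: continuous viscosity solutions are analytic. When the dimension and codimension are both at least three it cannot be dropped: we construct continuous viscosity solutions that are nowhere differentiable and have infinite area over every open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ ($n\ge2$) be open and let $u\in C^0(\Omega;\R^m)$. We write points of $\R^{n+m}$ as $p=(x,z)$, and set $\psi_u(x):=(x,u(x))$ and $\G_u:=\psi_u(\Omega)$. A locally Lipschitz $u$ is a \emph{stationary solution} to the \emph{minimal surface system} (MSS) if
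\begin{equation}\label{eq:stat}
\int_{\G_u}\dv_{\G_u}X\,d\Hm^n=0\qquad\text{for all }X\in C^1_c(\Omega\times\R^m;\R^{n+m}).
\end{equation}
For $u\in C^2$ this is equivalent to $g^{ij}u_{x_ix_j}=0$, where $(g^{ij})$ is the inverse of the induced metric $g:=I+Du^TDu$.

Savin \cite{Sa18} introduced a notion of solution that needs only continuity. One calls $u$ a \emph{viscosity solution} to the MSS if, whenever $H\in C^2(\R^{n+m})$ and $H|_{\G_u}$ has a local maximum at $p$, there is an $n$-plane $T$ with
\begin{equation}\label{eq:visc}
T\perp\nabla H(p),\qquad \tr_TD^2H(p)\le0.
\end{equation}
Here $\tr_T$ is the trace of the restriction to $T$.\footnote{It does not matter whether points with $\nabla H(p)=0$ are tested. After subtracting a small multiple of $|\cdot-p|^2$, such a point is a strict maximum on $\G_u$ and an isolated critical point of $H$. For small $a$ with $p+a\notin\G_u$, the function $H(\cdot-a)$ has a noncritical local maximum on $\G_u$ near $p$, and one passes to the limit.} Stationary solutions are viscosity solutions \cite{Sa18,Wh16}. We denote by $\reg(u)\subset\Omega$ the open set on which $u$ is analytic, and by $\sing(u)$ its complement.

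The regularity of Lipschitz viscosity solutions has been studied by Dimler \cite{Di23,Di26}. In \cite{Di26} it is shown that their components satisfy the Pucci inequalities. As a consequence, they are analytic when $n=2$, and in general $\dim_{\Hm}\sing(u)\le n-\eps$ for some $\eps\in(0,1)$ depending on $n$ and $\Lip u$. That paper points to the absence of a monotonicity formula as the obstacle to further progress. It conjectures that Lipschitz viscosity solutions are stationary \cite[Conjecture 5.1]{Di26}, and that they are analytic when $n=3$ \cite[Conjecture 5.3]{Di26}. Our main theorem proves both conjectures.

\begin{theorem}[Stationarity]\label{thm:stat}
For all $n\ge2$ and $m\ge1$, every locally Lipschitz viscosity solution $u:\Omega\to\R^m$ to the MSS is a stationary solution.
\end{theorem}

The known theory for stationary solutions now applies.

\begin{corollary}[Optimal Partial Regularity]\label{cor:reg}
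Let $u$ be a locally Lipschitz viscosity solution to the MSS. Then $u$ is analytic if $n\le3$, the set $\sing(u)$ is discrete if $n=4$, and $\dim_{\Hm}\sing(u)\le n-4$ if $n\ge5$. Moreover, every Lipschitz viscosity solution on $\R^3$ is affine.
\end{corollary}

\begin{remark}
For $m\ge3$ the bound $n-4$ is attained by the product of the Lawson--Osserman cone \cite{LO77} with $\R^{n-4}$. The last assertion removes the homogeneity assumption from \cite[Proposition 5.5]{Di26}.
\end{remark}

The idea is to prove a monotonicity formula for an auxiliary measure instead of for the area. By duality, the viscosity property produces a weight $h\ge0$ for which $h\,\Hm^n\llcorner\G_u$ is stationary along \emph{gradient} vector fields. The monotonicity formula uses no other fields. Dimension reduction then shows that the weighted density vanishes on $\sing(u)$, apart from an $\Hm^{n-2}$-null set. This vanishing allows an integration by parts which makes $h$ weakly harmonic across $\sing(u)$. By Moser's Harnack inequality the density cannot vanish anywhere, so $\sing(u)$ is $\Hm^{n-2}$-null and hence removable.

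The first two steps have precedents in complex and calibrated geometry. The duality is that of Duval--Sibony \cite{DS95} and Harvey--Lawson \cite{HL09} (see \cite{DF16} for minimal hulls), and the monotonicity formula is the analogue of Skoda's for positive pluriharmonic currents \cite{Sk82}. Dinh and Lawrence \cite{DL03} showed, by complex-analytic slicing, that such a current is carried by an analytic variety when its support has locally finite measure in the dimension of the current.

Since viscosity solutions need only be continuous, one would like to remove the Lipschitz hypothesis from Theorem \ref{thm:stat}. In two dimensions this can be done, which strengthens \cite[Theorem 1.2]{Di26}.

\begin{theorem}[2D Regularity]\label{thm:2d}
If $\Omega\subset\R^2$, then every continuous viscosity solution $u:\Omega\to\R^m$ to the MSS is analytic.
\end{theorem}

In higher dimensions the corresponding statement is false.

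\begin{theorem}[Nowhere Differentiable Solutions]\label{thm:wild}
For all $n\ge3$ and $m\ge3$ there is a viscosity solution $u\in C^0(\overline{B^n_1};\R^m)$ to the MSS in $B_1^n$ which is differentiable at no point. For every nonempty open set $U\subset B^n_1$,
\[
\Hm^n(\psi_u(U))=\infty\qquad\text{and}\qquad\dim_{\Hm}\psi_u(U)\ge n+m-3.
\]
In particular, no open piece of $\G_u$ is the support of a stationary integral $n$-varifold.
\end{theorem}

\begin{remark}
When $m=2$ and $n\ge3$ we show that continuous viscosity solutions need not be Lipschitz (Proposition \ref{prop:vertical}), but we do not know whether their graphs are stationary.
\end{remark}

Section 2 recalls the results we quote and constructs the weighted varifolds. Section 3 proves Theorem \ref{thm:stat} and Corollary \ref{cor:reg}. Theorems \ref{thm:2d} and \ref{thm:wild} are proved in Section 4, and Section 5 discusses what remains open.

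\section{Preliminaries}

\subsection{Viscosity and stationary solutions}
We use two results of Savin; see also \cite[Section 2.1]{Di26}.

\begin{theorem}[\cite{Sa18}]\label{thm:savin}
\leavevmode
\begin{itemize}
\item[(i)] Locally uniform limits of viscosity solutions are viscosity solutions.
\item[(ii)] For each affine map $\ell$ there is an $\eps_*=\eps_*(n,m,|D\ell|)>0$ such that any viscosity solution in $B_1^n$ with $|u-\ell|\le\eps_*$ is a classical, hence analytic, solution in $B^n_{1/2}$.
\end{itemize}
\end{theorem}

A \emph{blow-up} of $u$ at $x_0$ is a locally uniform limit of $r_j^{-1}(u(x_0+r_j\,\cdot)-u(x_0))$ with $r_j\to0$. By (ii), $x_0\in\reg(u)$ as soon as one blow-up is linear. In particular $\sing(u)$ is Lebesgue null when $u$ is Lipschitz.

The next theorem is needed only for Corollary \ref{cor:reg}.

\begin{theorem}[\cite{Ba79,FC80,Du86}; see {\cite[Theorem 3.7]{Di23}}]\label{thm:known}
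The singular set of a Lipschitz stationary solution is empty if $n\le3$, discrete if $n=4$, and of dimension at most $n-4$ if $n\ge5$. A classical solution on $\R^3$ with bounded gradient is affine.
\end{theorem}

\subsection{Gradient-stationary varifolds}
Let $G_d$ be the Grassmannian of $d$-planes in $\R^{n+m}$. A $d$-varifold in an open set $U\subset\R^{n+m}$ is a Radon measure $V$ on $U\times G_d$. Its weight $\mu$ is its projection to $U$.

\begin{definition}
We call $V$ \emph{gradient-stationary} if $\int\tr_TD^2\varphi(p)\,dV(p,T)=0$ for all $\varphi\in C^2_c(U)$.
\end{definition}

The classical proof of the monotonicity formula \cite[\S17, \S40]{Si83} tests only with fields $\gamma(|p-a|)(p-a)$, where $\gamma$ has compact support and is constant near $0$. Such a field is the gradient of the compactly supported function $-\int_{|p-a|}^\infty t\gamma(t)\,dt$. Therefore, if $V$ is gradient-stationary, $B_R(a)\subset U$ and $0<r<R$,
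\begin{equation}\label{eq:mono}
\frac{\mu(B_R(a))}{R^d}-\frac{\mu(B_r(a))}{r^d}=\int_{(B_R(a)\setminus B_r(a))\times G_d}\frac{|\pi_{T^\perp}(p-a)|^2}{|p-a|^{d+2}}\,dV(p,T).
\end{equation}
The usual consequences follow. The density $\Theta_V(a):=\lim_{r\to0}\mu(B_r(a))/(\omega_dr^d)$ exists and is locally bounded, so that $\mu\le C\,\Hm^d\llcorner\spt\mu$ on compact sets. Gradient-stationarity is preserved under weak limits, and
\begin{equation}\label{eq:usc}
\Theta_V(a)\ge\limsup_j\Theta_{V_j}(a_j)\qquad\text{if }V_j\to V\text{ and }a_j\to a.
\end{equation}

\subsection{$(d,0)$-sets}
We say that $\G_u$ is a \emph{$(d,0)$-set} if the definition \eqref{eq:visc} holds with $d$-planes in place of $n$-planes. This agrees with the terminology of White \cite{Wh16}; see \cite[Proposition 2.9]{Di26}.

\begin{lemma}\label{lem:green}
Suppose $S:=\G_u$ is a $(d,0)$-set, $O\subset\subset\Omega\times\R^m$ is open, and $q\in S\cap O$. Then there are finite nonnegative measures $V$ on $(S\cap\overline O)\times G_d$ and $\sigma$ on $S\cap\partial O$ such that
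\begin{equation}\label{eq:green}
\varphi(q)=\int\varphi\,d\sigma-\int\tr_TD^2\varphi(p)\,dV(p,T)\qquad\text{for all }\varphi\in C^2(\R^{n+m}).
\end{equation}
In particular, $V$ is gradient-stationary and nonzero in $O\setminus\{q\}$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the disjoint union of the compact sets $S\cap\partial O$ and $(S\cap\overline O)\times G_d$. Define $\mathcal J\varphi\in C^0(\mathcal X)$ to be $\varphi(p)$ on the first set and $-\tr_TD^2\varphi(p)$ on the second.

Suppose $\mathcal J\varphi\le0$. For $\eta>0$, the Hessian of $\varphi+\eta|p|^2$ has positive trace on every $d$-plane at every point of $S\cap O$. This function therefore attains its maximum over $S\cap\overline O$ on $\partial O$. Letting $\eta\to0$ gives $\varphi(q)\le0$.

Thus $\mathcal J\varphi\mapsto\varphi(q)$ is a well-defined positive linear functional on a subspace of $C^0(\mathcal X)$. The subspace contains the strictly positive function $\mathcal J(C-|p|^2)$ for large $C$. By the Hahn--Banach theorem the functional has a positive extension to $C^0(\mathcal X)$, and the measure representing it gives \eqref{eq:green}. Taking $\varphi\in C^2_c(O)$ equal to $1$ near $q$ shows that $V\ne0$ in $O\setminus\{q\}$.
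\end{proof}

\begin{lemma}\label{lem:lower}
If $\G_u$ is a $(d,0)$-set, $q\in\G_u$ and $B_r(q)\subset\subset\Omega\times\R^m$, then $\Hm^d(\G_u\cap B_r(q))\ge c\,r^d$ with $c=c(d)>0$.
\end{lemma}

\begin{proof}
Assume $q=0$ and $r=1$, and apply Lemma \ref{lem:green} with $O=B_1$. Testing with $1-|p|^2$ shows that $\mu$ has total mass $1/(2d)$. Let $A:=\overline{B_{1/2}}\setminus B_{1/4}$. Testing with a radial function equal to $1$ on $B_{1/4}$ and $0$ outside $B_{1/2}$ gives $\mu(A)\ge c$. By \eqref{eq:mono}, $\mu(B_\rho(a))\le(4\rho)^d$ for $a\in A$ and $\rho<1/4$. Hence $\mu(A)\le C\,\Hm^d(\G_u\cap A)$.
\end{proof}

\section{The Stationarity Theorem and its consequences}

We first identify the gradient-stationary varifolds carried by a Lipschitz viscosity graph. We write $\sqrt g:=\sqrt{\det g}$, and identify functions on $\G_u$ with functions on $\Omega$.

\begin{lemma}\label{lem:structure}
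Let $\Omega$ be connected and let $u$ be a viscosity solution with $\Lip u\le M$. Let $V\ne0$ be a gradient-stationary $n$-varifold in $\Omega\times\R^m$ with $\spt\mu\subset\G_u$. Then $T=T_p\G_u$ for $V$-a.e.\ $(p,T)$, and $\mu=h\,\Hm^n\llcorner\G_u$ with $h\in L^\infty_{\rm loc}(\Omega)$. On $\reg(u)$ the function $h$ is smooth and positive, and $\Delta_gh=0$. Moreover,
\begin{equation}\label{eq:adjoint}
\int_\Omega h\,g^{ij}\varphi_{ij}\,\sqrt g\,dx=0\qquad\text{for all }\varphi\in C^2_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\mu=h\,\Hm^n\llcorner\G_u$ with $h$ locally bounded. In particular, $\mu$ is concentrated over $\reg(u)$. Since $\mu$ is supported on the graph, test functions need only have compact support in $x$.

Test with $\eta(x)|z-u(x)|^2$, where $0\le\eta\in C_c^\infty(\reg(u))$. On the graph, its Hessian is the quadratic form $(v^x,v^z)\mapsto2\eta|v^z-Du\,v^x|^2$. It follows that $T=T_p\G_u$ almost everywhere. Testing with functions of $x$ now gives \eqref{eq:adjoint}. On $\reg(u)$ the coordinates $x_i$ are $g$-harmonic, so $g^{ij}\partial_{ij}=\Delta_g$. By Weyl's lemma, $h$ is smooth and harmonic there.

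Suppose $h$ vanishes at a regular point. By the strong maximum principle it vanishes nearby, so the support $Y$ of $h\,dx$ is a nonempty proper closed subset of $\Omega$. Choose $B_\rho(y)\subset\subset\Omega$ disjoint from $Y$ with $\partial B_\rho(y)\cap Y\neq\emptyset$. Let $f:=t+\rho^2-|x-y|^2$ with $t>0$ small, and let $\varphi:=(f_+)^3$. Almost everywhere on $Y\cap\{f>0\}$ we have $f\le t$ and $|\nabla f|\ge2\rho$, so
\[
g^{ij}\varphi_{ij}\ge6f\Big(\frac{4\rho^2}{1+M^2}-nt\Big)>0.
\]
By \eqref{eq:adjoint}, $h=0$ a.e.\ on the open set $\{f>0\}$. This set meets $Y$, a contradiction.
\end{proof}

The next lemma is the last stage of the dimension reduction.

\begin{lemma}\label{lem:cone}
Let $v$ be a Lipschitz viscosity solution on $\R^n$. If $\G_v$ is a cone and is invariant under translation by an $(n-2)$-dimensional subspace $L$, then $v$ is linear.
\end{lemma}

\begin{proof}
We first claim that an entire viscosity graph invariant under an $(n-1)$-dimensional subspace $E$ is a plane. Such a graph is $E+\Gamma$ for a properly embedded curve $\Gamma\subset E^\perp$. If $\Gamma$ is not a line, there is an affine function $\ell$, constant along $E$, which vanishes at the endpoints of some arc of $\Gamma$ and is positive somewhere on that arc. For small $\eta>0$, the function $H:=\ell+\eta\dist(\cdot,E)^2$ then has a local maximum on the graph. But $\tr_TD^2H\ge2\eta$ for every $n$-plane $T$. This proves the claim.

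Since $\G_v$ is a cone, any blow-up at $p\in\G_v\setminus L$ is invariant under $L+\R p$, and so is a plane. By Theorem \ref{thm:savin}, $\G_v\setminus L$ is a smooth minimal submanifold. Hence $\G_v\cap L^\perp$ is a two-dimensional minimal cone whose link is a smooth embedded circle. The link is a geodesic of the sphere, and $\G_v$ is a plane.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stat}}
The statement is local, so we assume $\Lip u\le M$. Fix a ball $B\subset\subset\Omega$ and a point $y\in B$, and set $\Omega':=B\setminus\{y\}$. Apply Lemma \ref{lem:green} with $q=\psi_u(y)$ and $O=B\times B^m_R$, where $R>\sup_B|u|$. We obtain a nonzero gradient-stationary $n$-varifold $V$ in $\Omega'\times\R^m$ supported on $\G_u$. Let $h$ be given by Lemma \ref{lem:structure}, and let $\Theta:=\Theta_V$. Then $\Theta$ is upper semicontinuous, and $\Theta=h$ on the open set $\mathcal R:=\Omega'\cap\reg(u)$. For $t>0$ define the relatively closed sets
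\[
Z_t:=\{x\in\Omega'\cap\sing(u):\Theta(x)\ge t\}.
\]
We proceed in three steps.

\medskip\noindent\emph{Step 1: $\Hm^{n-2}(Z_t)=0$ for every $t>0$.}
This is a Federer--Almgren dimension reduction. Here we regard $Z_t$ as a subset of the graph. For any set $Z$, one has
\[
\limsup_{r\to0}r^{2-n}\,\Hm^{n-2}_\infty(Z\cap \overline{B_r(p)})>2c\qquad\text{for $\Hm^{n-2}$-a.e.\ }p\in Z,
\]
with $c=c(n)>0$ \cite[2.10.19(2)]{Fe69}. Suppose the claim fails. Discarding countably many null sets, we find a singular point $p_0$ with $\Theta_0:=\Theta(p_0)>0$ at which this inequality holds for $Z=Z_t$ and every positive rational $t\le\Theta_0$. Choose $t_j\to\Theta_0$ and $r_j\to0$ so that the compact sets
\[
Y_j:=r_j^{-1}\big(Z_{t_j}\cap\overline{B_{r_j}(p_0)}-p_0\big)
\]
satisfy $\Hm^{n-2}_\infty(Y_j)\ge c$.

Rescale $u$ and $V$ about $p_0$ by $r_j^{-1}$ and pass to a subsequence. In the limit we get an entire Lipschitz viscosity solution $v$ and a gradient-stationary varifold $V_\infty$ supported on $\G_v$, whose weight satisfies
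\[
\mu_\infty(B_r(0))=\Theta_0\,\omega_nr^n\qquad\text{for all }r>0.
\]
We may also assume $Y_j\to Y$ in the Hausdorff distance. Then $\Hm^{n-2}_\infty(Y)\ge c$, so the span of $Y$ has dimension at least $n-2$. By \eqref{eq:usc}, $\Theta_{V_\infty}\ge\Theta_0$ on $Y$.

Let $a\in Y\cup\{0\}$. The ratio $\mu_\infty(B_r(a))/(\omega_nr^n)$ is nondecreasing, is at least $\Theta_0$, and tends to $\Theta_0$ as $r\to\infty$. So it is constant, and \eqref{eq:mono} gives $p-a\in T$ for $V_\infty$-a.e.\ $(p,T)$. Lemma \ref{lem:structure} applies to $V_\infty$, and the positivity of its weight yields
\[
p-a\in T_p\G_v\qquad\text{for $\Hm^n$-a.e.\ }p\in\G_v.
\]
For $a=0$ this says $v(x)=Dv(x)x$ a.e., so $\G_v$ is a cone. For $a=(a^x,a^z)\in Y$ it then says $Dv\,a^x=a^z$ a.e., so $\G_v$ is invariant under $\R a$. By Lemma \ref{lem:cone}, $v$ is linear. Thus $p_0$ is a regular point, a contradiction.

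\medskip\noindent\emph{Step 2: $h$ is weakly harmonic in all of $\Omega'$.}
The matrix $a^{ij}:=\sqrt g\,g^{ij}$ is bounded, measurable and uniformly elliptic, and $\partial_i(a^{ij}h_j)=0$ in $\mathcal R$. Fix $\eta\in C_c^\infty(\Omega')$ and $t>0$, and put $h^t:=(\Theta-t)_+$.

By Step 1, the compact set $Z_t\cap\spt\eta$ is empty if $n=2$, and has zero $2$-capacity if $n\ge3$ \cite[\S4.7.2]{EG92}. So there are Lipschitz functions $0\le\zeta_k\le1$ that vanish near it, with $\zeta_k\to1$ in $W^{1,2}(B)$. Let $f:=\eta\zeta_k$. The support of $fh^t$ lies in $\spt f\cap\{\Theta\ge t\}$, which is a compact subset of $\mathcal R$. We may therefore test the equation for $h$ with $f^2h^t$. This gives
\[
\int a^{ij}(fh^t)_i(fh^t)_j\,dx=\int(h^t)^2a^{ij}f_if_j\,dx\le C\sup_{\spt\eta}\Theta^2\int|\nabla f|^2\,dx.
\]
Letting $k\to\infty$, we find that $\eta h^t$ is bounded in $W^{1,2}_0(\mathcal R)$ independently of $t$. Letting $t\to0$, we conclude that
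\begin{equation}\label{eq:w0}
\eta h\in W^{1,2}_0(\mathcal R).
\end{equation}
In particular $h\in W^{1,2}_{\rm loc}(\Omega')$.

Now let $\varphi\in C^\infty_c(\Omega')$. Since $g^{ij}\varphi_{ij}=\Delta_g\varphi$ in $\mathcal R$, we have
\[
\int f\,g^{ij}\varphi_{ij}\sqrt g\,dx=-\int a^{ij}f_i\varphi_j\,dx\qquad\text{for all }f\in C^\infty_c(\mathcal R).
\]
Both sides are continuous in $f\in W^{1,2}$, because $g^{ij}\varphi_{ij}\sqrt g$ is bounded. By \eqref{eq:w0} we may take $f=\eta h$ with $\eta=1$ near $\spt\varphi$. The left side then vanishes by \eqref{eq:adjoint}. Hence $\partial_i(a^{ij}h_j)=0$ weakly in $\Omega'$.

\medskip\noindent\emph{Step 3: The singular set is removable.}
The function $h$ is nonnegative and nonzero, and $\Omega'$ is connected. By Moser's Harnack inequality \cite[Theorem 8.20]{GT01}, $h$ is locally bounded below by positive constants. Since $\mathcal R$ is dense and $\Theta$ is upper semicontinuous, $\Theta>0$ everywhere in $\Omega'$. Thus $\sing(u)\cap\Omega'=\bigcup_kZ_{1/k}$. As the sets $\Omega'$ cover $\Omega$, Step 1 gives
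\[
\Hm^{n-2}(\sing(u))=0.
\]
Given $X$ as in \eqref{eq:stat}, choose cutoffs $\zeta_k(x)$ as in Step 2 that vanish near the singular points lying under $\spt X$. The identity \eqref{eq:stat} holds for $\zeta_kX$, since the regular part of the graph is minimal. Letting $k\to\infty$ proves it for $X$. \hfill$\square$

\medskip
Corollary \ref{cor:reg} follows from Theorems \ref{thm:stat} and \ref{thm:known}. Note that for $n=2$, Step 3 shows directly that $\sing(u)=\emptyset$.

\section{Continuous viscosity solutions}

\subsection{Proof of Theorem \ref{thm:2d}}
By Corollary \ref{cor:reg} it suffices to show that $u$ is locally Lipschitz. We double the variables, following Ishii and Lions \cite{IL90}. The dimension enters through the fact that only one direction in $\R^2$ is orthogonal to $x-x'$.

After translating and scaling, assume $\overline{B_2}\subset\Omega$, and let $\mathfrak o:=\osc_{B_2}u$. By uniform continuity there is an $L\ge7$ such that, in $\overline{B_2}$,
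\[
|x-x'|\le(\mathfrak o+7\mathfrak o^2)/L\quad\Longrightarrow\quad|u(x)-u(x')|\le1/4.
\]
Fix $x_0\in B_1$. For $p=(x,z)$ and $p'=(x',z')$ set
\[
\Phi(p,p'):=|z-z'|+7|z-z'|^2-L|x-x'|-|x-x_0|^2-|x'-x_0|^2.
\]
We claim that $\Phi\le0$ when $p,p'\in\psi_u(\overline{B_1(x_0)})$. Taking $x'=x_0$ then gives $|u(x)-u(x_0)|\le L|x-x_0|+|x-x_0|^2$, so that $\Lip u\le L$ in $B_1$.

Suppose instead that $\Phi$ has a positive maximum at $(p,p')$. Then $z\ne z'$ and $x\ne x'$, so $\Phi$ is smooth near this point. By the choice of $L$ we have $|z-z'|\le1/4$, and therefore $x,x'\in B_1(x_0)$.

Apply the theorem of sums \cite[Theorem 3.2]{CIL92} to two copies of the zero function on the locally compact set $\G_u$. It gives symmetric matrices $X,X'$ such that $(-\nabla_p\Phi,X)$ and $(-\nabla_{p'}\Phi,X')$ lie in the closed superjets of that function at $p$ and $p'$, and
\begin{equation}\label{eq:sums}
X(v,v)+X'(v',v')\le-D^2\Phi(w,w)+|w|^2\qquad\text{for all }w=(v,v').
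\end{equation}
If $(q,Y)$ is a superjet at $\bar p$ and $\eta>0$, then $-q\cdot(p-\bar p)-\frac12(Y+\eta I)(p-\bar p,p-\bar p)$ has a local maximum on $\G_u$ at $\bar p$. By \eqref{eq:visc} and the compactness of $G_2$, there are thus $2$-planes
\[
T\perp\nabla_p\Phi,\quad T'\perp\nabla_{p'}\Phi\qquad\text{with}\qquad\tr_TX\ge0,\quad\tr_{T'}X'\ge0.
\]

Let $\xi\in\R^2$ be a unit vector orthogonal to $x-x'$. Choose an orthonormal basis $e,f$ of $T$ with $f^x\cdot\xi=0$, and likewise $e',f'$ for $T'$. Since $f^x$ is parallel to $x-x'$ and $f\perp\nabla_p\Phi$,
\[
(L-2)|f^x|\le(1+14|z-z'|)\,|f^z|\le5|f^z|.
\]
Hence $|f^z|^2\ge1/2$. In the same way $|f'^z|^2\ge1/2$.

Choose $a,b$ with $a^2+b^2=1$ and $a\,e^x\cdot\xi=b\,e'^x\cdot\xi$. For each of the three vectors $w=(ae,be')$, $(af,0)$, $(0,bf')$, the difference $v^x-v'^x$ is parallel to $x-x'$. So the Hessian of $|x-x'|$ vanishes on $w$, and
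\[
D^2\Phi(w,w)\ge14|v^z-v'^z|^2-2|w|^2.
\]
The squared lengths of the three vectors add up to $2$. Summing \eqref{eq:sums} over them gives
\[
0\le a^2\tr_TX+b^2\tr_{T'}X'\le-14\big(a^2|f^z|^2+b^2|f'^z|^2\big)+6\le-1,
\]
a contradiction. \hfill$\square$

\subsection{Solutions of finite area}
In higher dimensions, finite area gives partial regularity.

\begin{proposition}\label{prop:area}
If $u$ is a continuous viscosity solution and $\Hm^n(\G_u)<\infty$, then $\sing(u)$ is Lebesgue null.
\end{proposition}

\begin{proof}
The measure $\nu(E):=\Hm^n(\psi_u(E))$ is finite. So for a.e.\ $x$ there is a $C_x$ with $\nu(B_{2r}(x))\le C_xr^n$ for all small $r$. Suppose $|y-x|=r$ and $|u(y)-u(x)|\ge2Nr$ with $N\in\mathbb N$. The segment from $x$ to $y$ contains points $x_1,\dots,x_N$ with $|u(x_i)-u(x)|=2ir$. The balls $B_r(\psi_u(x_i))$ are disjoint and lie over $B_{2r}(x)$, so Lemma \ref{lem:lower} gives $cN\le C_x$. Thus $\limsup_{y\to x}|u(y)-u(x)|/|y-x|<\infty$ for a.e.\ $x$. By Stepanov's theorem \cite[3.1.9]{Fe69}, $u$ is differentiable a.e., and Theorem \ref{thm:savin} applies at each point of differentiability.
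\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}
The graph will be a decreasing intersection of solid sets that satisfy the viscosity condition. Each step shortens every vertical fiber, cutting it from above over some points and from below over the others. The points over which a given side is spared form a fine periodic network of tubes. In $\R^3$, unlike in $\R^2$, the networks for the two sides can be disjoint. The scheme is in the spirit of Wermer's pseudoconcave sets \cite{We82} and of the dimension-raising open maps of manifolds (see \cite{Wa75}).

Let $D:=\overline{B^3_1}$ and $F\in C^\infty(D\times\R^m)$. Subscripts $k\in\{1,2,3\}$ on functions of $(x,z)$ denote derivatives in $x_k$. Where $\nabla_zF\ne0$, define the $m$-plane
\[
T_k[F]:=\{v\in\R e_k\times\R^m:v\perp\nabla F\}.
\]
With $\nu:=\nabla_zF/|\nabla_zF|$ and $\tau:=F_k/|\nabla_zF|$, this plane is the orthogonal sum of $\R(e_k,-\tau\nu)$ and $\{0\}\times\nu^\perp$. Hence $Q_k[F]:=(1+\tau^2)\tr_{T_k[F]}D^2F$ is given by
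\begin{equation}\label{eq:Q}
Q_k[F]=F_{kk}-2\tau\,\nu\cdot\nabla_zF_k+(1+\tau^2)\Delta_zF-D^2_zF(\nu,\nu).
\end{equation}

\begin{definition}
We call $F$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $D_z^2F\ge cI$ on $D\times\R^m$ for some $c>0$;
\item[(A2)] $\min_zF(x,z)<0$ for every $x\in D$;
\item[(A3)] $\min_kQ_k[F]<0$ on $\{F=0\}$.
\end{itemize}
\end{definition}

By (A1) and (A2), the set $K_F:=\{F\le0\}$ is compact, its fibers $K_F(x)\subset\R^m$ are convex with nonempty interior, and $\nabla_zF\ne0$ on $\{F=0\}$. The function
\begin{equation}\label{eq:F0}
F^{(0)}:=|z|^2-4m^2-2mx_1^2
\end{equation}
is admissible. Indeed, on its zero set $|\tau|\le1$ for $k=1$, so $Q_1[F^{(0)}]\le-2$.

We first construct the networks. Let $\mathbb T:=\R/2\pi\mathbb Z$, $J:=[-\pi/3,\pi/3]\subset\mathbb T$ and $\mathbf 1:=(1,1,1)$. Call an index $k$ \emph{dominant} at $\theta\in\mathbb T^3$ if no coordinate of $\theta$ is farther from $0$ than $\theta_k$. Subscripts on functions of $\theta$ denote derivatives in $\theta$.

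\begin{lemma}\label{lem:network}
There is an absolute constant $c_0>0$ such that, for every $A>0$, some $\lambda\in C^\infty(\mathbb T^3;[0,1])$ satisfies:
\begin{itemize}
\item[(i)] $\max\{\lambda(\theta),\lambda(\theta+\pi\mathbf 1)\}\ge c_0$ for all $\theta$;
\item[(ii)] $\lambda_k=\lambda_{kk}=0$ on $J^3$ for every $k$;
\item[(iii)] if $k$ is dominant at $\theta$, then $\lambda_{kk}+A\lambda_k^2\le0$ at $\theta$, with strict inequality if $\lambda(\theta)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in(\pi/3,5\pi/3)$ let $r(t):=\sin(t/2)-1/2$ and $E(t):=e^{1/r(t)}$, and let $E:=\infty$ on $J$. Off $J$ we have $r>0$ and $r''<0$, so $\log E$ is strictly convex; that is, $EE''>(E')^2$. Also $E\ge e^2$, and $E$ decreases with the distance from $0$. Define
\[
\kappa(\theta):=\sum_{k<l}\frac1{E(\theta_k)+E(\theta_l)}\in[0,1].
\]
Where a summand is positive, each of its derivatives is bounded by $C\rho^{-N}e^{-1/\rho}$ for some $C$ and $N$, with $\rho:=\min\{r(\theta_k),r(\theta_l)\}$. So $\kappa$ is smooth.

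We have $\kappa(\theta)>0$ exactly when at least two coordinates of $\theta$ lie outside $J$. Since $J$ and $J+\pi$ are disjoint, this holds for $\theta$ or for $\theta+\pi\mathbf 1$. Hence $\kappa$ satisfies (i) for some $c_0>0$. It satisfies (ii) because it vanishes on each coordinate line that meets $J^3$.

Let $k$ be dominant and $l\ne k$. If $\theta_l\in J$, the summand with indices $k,l$ vanishes identically in $\theta_k$. Otherwise $E(\theta_k)\le E(\theta_l)<\infty$. Writing $E$, $E'$, $E''$ for the values at $\theta_k$,
\[
\frac{\partial^2}{\partial\theta_k^2}\,\frac1{E+E(\theta_l)}=\frac{2(E')^2-E''\,(E+E(\theta_l))}{(E+E(\theta_l))^3}\le\frac{2\big((E')^2-EE''\big)}{(E+E(\theta_l))^3}<0.
\]
Thus $\kappa_{kk}\le0$, strictly where $\kappa>0$.

Finally, define $\lambda$ by $e^{A\lambda}=1+(e^A-1)\kappa$. Then $\kappa\le\lambda\le1$ by concavity of the logarithm, and $Ae^{A\lambda}(\lambda_{kk}+A\lambda_k^2)=(e^A-1)\kappa_{kk}$.
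\end{proof}

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $F$ be admissible and $\beta\in\{1,\dots,m\}$. Suppose each fiber of $K_F$ has width at most $W$ in the $z_\beta$ direction. Then there is an admissible $\tilde F\ge F$ such that each fiber of $K_{\tilde F}$ has width at most $3W/4$ in that direction.
\end{lemma}

\begin{proof}
\emph{Step 1: Definition of $\tilde F$.}
There is a smooth map $c:D\to\R^m$ with
\[
F(x,c(x))<0,\qquad K_F(x)\subset\{|z_\beta-c_\beta(x)|<5W/8\}.
\]
Indeed, these conditions can be met at each $x$, are open in $x$ and are convex in $c$, so a partition of unity applies.

Let $f\ge0$ be a smooth convex function on $\R$ which vanishes exactly on $[-W/16,W/16]$ and satisfies $c_0f(t)>\max_{K_F}|F|$ for $|t|\ge W/8$. Let $s_0$ be a smooth function equal to $0$ for $t\le-W/32$ and to $\pi$ for $t\ge W/32$. Put
\[
P(x,z):=f(z_\beta-c_\beta(x)),\qquad s(x,z):=s_0(z_\beta-c_\beta(x)).
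\]
Since $f$ is smooth and nonnegative, $(f')^2\le Cf$ on bounded intervals. Hence
\begin{equation}\label{eq:glaeser}
P+|\nabla P|\le C\sqrt P\qquad\text{on }K_F.
\end{equation}

All derivatives of $P$ vanish on $\{P=0\}$. By compactness and (A3), there are $\gamma,\eta>0$ such that on $N:=\{-2\eta\le F\le0\}$ we have $\min_kQ_k[F]\le-3\gamma$ and
\begin{equation}\label{eq:small}
|Q_k[F+tP]-Q_k[F]|\le\gamma/2\qquad\text{whenever }0\le t\le1\text{ and }tP\le\eta.
\end{equation}
Choose $\chi^1,\chi^2,\chi^3\in C_c^\infty(D\times\R^m;[0,1])$ such that, on $N$,
\[
\chi^k=0\ \text{ where }Q_k[F]\le-3\gamma,\qquad\chi^k=1\ \text{ where }Q_k[F]\ge-2\gamma.
\]
Choose a smooth $w\ge0$ on $\mathbb T$ with $w''\le-2\gamma-\max_k\max_N|Q_k[F]|$ outside $J$.

All of these data are now fixed, and the constants below depend only on them unless we say otherwise. We will choose $A$ in Step 3, take $\lambda$ from Lemma \ref{lem:network}, and then take $\eps$ small. With $\theta:=x/\eps+s(x,z)\mathbf 1$, define
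\[
\tilde F:=F+\lambda(\theta)P+\eps^2\sum_{k=1}^3\chi^k\,w(\theta_k)\ \ge F.
\]

\medskip\noindent\emph{Step 2: (A1), (A2) and the width.}
The term $\lambda(\theta)P$ equals $\lambda(x/\eps)P$ for $z_\beta\le c_\beta(x)$, and $\lambda(x/\eps+\pi\mathbf 1)P$ for $z_\beta\ge c_\beta(x)$. It is therefore convex in $z$. The last term of $\tilde F$ and its first two $z$-derivatives are $O(\eps^2)$. So (A1) holds for small $\eps$. Since $\tilde F(x,c(x))=F(x,c(x))+O(\eps^2)$, so does (A2). Convexity gives $\nabla_z\tilde F\cdot(z-c(x))\ge-\tilde F(x,c(x))$ on $\{\tilde F=0\}\subset K_F$, whence
\begin{equation}\label{eq:b0}
|\nabla_z\tilde F|\ge b_0>0\qquad\text{on }\{\tilde F=0\},
\end{equation}
with $b_0$ independent of $\lambda$ and $\eps$.

By Lemma \ref{lem:network}(i) and the choice of $f$, on each fiber $K_{\tilde F}(x)$ we have either $z_\beta-c_\beta>-W/8$ throughout or $z_\beta-c_\beta<W/8$ throughout. So its width is at most $5W/8+W/8=3W/4$.

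\medskip\noindent\emph{Step 3: An estimate for $Q_k[\tilde F]$.}
Fix a point of $\{\tilde F=0\}$. Let $t$ be the value of $\lambda(\theta)$ there, and let $G:=F+tP$ with $t$ held constant. Because $s$ is locally constant near $\spt P$, at this point
\begin{align*}
\tilde F_{kk}&=G_{kk}+\eps^{-2}\lambda_{kk}P+2\eps^{-1}\lambda_kP_k+\chi^kw''(\theta_k)+O(\eps),\\
(\tilde F_k,\nabla_z\tilde F_k)&=(G_k,\nabla_zG_k)+\eps^{-1}\lambda_k\,(P,\nabla_zP)+O(\eps),\\
(\nabla_z\tilde F,D_z^2\tilde F)&=(\nabla_zG,D^2_zG)+O(\eps^2).
\end{align*}
The errors come only from the last term of $\tilde F$, so they are independent of $\lambda$. By \eqref{eq:Q}, $Q_k[F]-F_{kk}$ is a quadratic polynomial in $(F_k,\nabla_zF_k)$ whose coefficients are smooth functions of $(\nabla_zF,D^2_zF)$ on $\{\nabla_zF\ne0\}$. Set $Y:=\eps^{-1}|\lambda_k|\sqrt P$. Using \eqref{eq:glaeser} and \eqref{eq:b0}, we obtain $|Q_k[G]|\le C$ and
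\[
Q_k[\tilde F]\le Q_k[G]+\chi^kw''(\theta_k)+\eps^{-2}\lambda_{kk}P+C(Y+Y^2+\eps),
\]
with $C$ independent of $\lambda$ and $\eps$. Now choose $A$ so that $C(Y+Y^2)\le\gamma/4+AY^2$ for all $Y\ge0$. For small $\eps$,
\begin{equation}\label{eq:key}
Q_k[\tilde F]\le Q_k[G]+\chi^kw''(\theta_k)+\eps^{-2}P\,(\lambda_{kk}+A\lambda_k^2)+\gamma/2.
\end{equation}

\medskip\noindent\emph{Step 4: (A3).}
Suppose first that $tP\ge\eta$. Then $P\ge\eta$ and $\lambda(\theta)\ge\eta/\max_{K_F}P$. Take $k$ dominant at $\theta$. By Lemma \ref{lem:network}(iii) and compactness, $\lambda_{kk}+A\lambda_k^2\le-c_1$, where $c_1>0$ is independent of the point and of $\eps$. So \eqref{eq:key} gives $Q_k[\tilde F]\le C-c_1\eta\,\eps^{-2}<0$ for small $\eps$.

Suppose now that $tP<\eta$. Then $F=-tP+O(\eps^2)\ge-2\eta$, so the point lies in $N$. We claim that some $k$ satisfies
\begin{equation}\label{eq:choice}
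Q_k[F]+\chi^kw''(\theta_k)\le-2\gamma,\qquad\lambda_{kk}+A\lambda_k^2\le0.
\end{equation}
If $\theta\in J^3$, take $k$ with $Q_k[F]\le-3\gamma$. Then $\chi^k=0$, and Lemma \ref{lem:network}(ii) applies. If $\theta\notin J^3$, take $k$ dominant. Then $\theta_k\notin J$, and Lemma \ref{lem:network}(iii) applies. Either $Q_k[F]<-2\gamma$ or $\chi^k=1$, and in both cases the first inequality follows from the choice of $w$. This proves the claim. Combining \eqref{eq:small}, \eqref{eq:key} and \eqref{eq:choice} gives $Q_k[\tilde F]\le-\gamma$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:wild}. Starting from \eqref{eq:F0}, apply Lemma \ref{lem:cut} repeatedly, with $\beta$ running cyclically through $1,\dots,m$. This produces admissible functions $F^{(0)}\le F^{(1)}\le\cdots$ whose fibers are nonempty and have diameters tending to zero. The compact set $\bigcap_jK_{F^{(j)}}$ is therefore the graph of a continuous map $v:D\to\R^m$.

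Define $u(x_1,\dots,x_n):=v(x_1,x_2,x_3)$ on $\overline{B^n_1}$. Regard each $F^{(j)}$ as a function of $(x_1,\dots,x_n,z)$, and let $K_j:=\{F^{(j)}\le0\}$ and $d:=n+m-3$.

Suppose $H|_{\G_u}$ has a local maximum at a point $p$ over $B_1^n$. Subtracting $|\cdot-p|^4$, we may assume it is strict. Since $K_j$ decreases to $\G_u$ near $p$, the restriction $H|_{K_j}$ has a local maximum at points $p_j\to p$. There are two cases.
\begin{itemize}
\item If $F^{(j)}(p_j)<0$, then $\nabla H(p_j)=0$ and $D^2H(p_j)\le0$. Let $T^j$ be spanned by $\{0\}\times\R^m$ and $e_4,\dots,e_n$.
\item If $F^{(j)}(p_j)=0$, then at $p_j$ we have $\nabla H=t\nabla F^{(j)}$ for some $t\ge0$, and $D^2H\le tD^2F^{(j)}$ on $(\nabla F^{(j)})^\perp$. Let $T^j$ be spanned by $T_k[F^{(j)}]$ and $e_4,\dots,e_n$, with $k$ given by (A3).
\end{itemize}
In both cases $T^j$ is a $d$-plane with $T^j\perp\nabla H(p_j)$ and $\tr_{T^j}D^2H(p_j)\le0$. Passing to the limit, we obtain a $d$-plane $T$ with
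\begin{equation}\label{eq:limit}
T\perp\nabla H(p),\qquad\tr_TD^2H(p)\le0,\qquad\dim\big(T\cap(\{0\}\times\R^m)\big)\ge m-1.
\end{equation}
Thus $\G_u$ is a $(d,0)$-set. Since $m\ge3$, we have $d\ge n$. The eigenvectors for the $n$ smallest eigenvalues of $D^2H(p)|_T$ span an $n$-plane satisfying \eqref{eq:visc}, so $u$ is a viscosity solution.

If $u$ were differentiable at $x_0\in B_1^n$, with first-order Taylor polynomial $\ell$, then
\[
H:=|z-\ell(x)|^2-\tfrac1{2n}|x-x_0|^2
\]
would have a local maximum on $\G_u$ at $\psi_u(x_0)$. But every plane with the last property in \eqref{eq:limit} has $\tr_TD^2H\ge2(m-1)-1>0$. So $u$ is nowhere differentiable. Proposition \ref{prop:area}, applied to $u|_U$, now gives $\Hm^n(\psi_u(U))=\infty$, and Lemma \ref{lem:lower} gives $\dim_{\Hm}\psi_u(U)\ge d$. The last assertion of the theorem holds because the support of a stationary integral $n$-varifold has locally finite $\Hm^n$ measure. \hfill$\square$

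\section{Discussion}

For $m=1$ it is classical that continuous viscosity solutions are analytic, by comparison with solutions of the Dirichlet problem on small balls. After Theorems \ref{thm:2d} and \ref{thm:wild}, the stationarity of continuous solutions is therefore undecided only when $m=2$ and $n\ge3$. Our construction yields only $(n-1,0)$-sets in that case. The following example, modeled on Wood's harmonic homeomorphism \cite{Wo91}, shows that the proof of Theorem \ref{thm:2d} cannot be extended to it either.

\begin{proposition}\label{prop:vertical}
For $n\ge3$ and $m\ge2$ there are continuous viscosity solutions whose graphs are analytic minimal submanifolds but which are not locally Lipschitz.
\end{proposition}

\begin{proof}
By adding variables and zero components, it suffices to treat $n=3$ and $m=2$. Consider the harmonic polynomials
\[
P^1:=y_2y_3+y_1(y_1^2+y_2^2-4y_3^2),\qquad P^2:=-5y_1y_3.
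\]
By the Cauchy--Kovalevskaya theorem, the MSS has an analytic solution $f=(f^1,f^2)$ near $0\in\R^3$ with the same Cauchy data as $(P^1,P^2)$ on $\{y_1=0\}$. Since $g^{ij}=\delta^{ij}+O(|y|^2)$, we have $\Delta f=O(|y|^2)$, and so $f^i=P^i+O(|y|^4)$.

The linear map $\Pi(y,z):=(z_1,y_2+z_2,y_3)$ restricts on $\G_f$ to $y\mapsto(f^1,y_2+f^2,y_3)$, whose Jacobian is
\[
3y_1^2+y_2^2+y_3^2+O(|y|^3).
\]
So in the local coordinates $(y_1,y_2+f^2,y_3)$, the function $f^1$ is strictly increasing in the first variable. Hence $\Pi$ is injective on $\G_f$ near $0$. By invariance of domain, $\G_f$ is locally the graph of a continuous map $u$ over an open subset of $(\ker\Pi)^\perp$. This map is a viscosity solution, because its graph is a smooth minimal submanifold. It is not Lipschitz near $0$, because the tangent vector $\partial_{y_1}$ at the origin lies in $\ker\Pi$.
\end{proof}

Two further questions remain. First, the solutions in Theorem \ref{thm:wild} have infinite area, and we do not know whether a continuous viscosity solution of finite area must have a stationary graph. Proposition \ref{prop:area} gives only regularity almost everywhere. Second, we do not resolve the Lawson--Osserman conjecture \cite[Conjecture 2.1]{LO77} that Lipschitz weak solutions are stationary, which was proved for $n=2$ in \cite{HMT23}. By Theorem \ref{thm:stat}, it is equivalent to the statement that Lipschitz weak solutions satisfy the viscosity condition \eqref{eq:visc}.

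\end{document}
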